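\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\NE}{\mathcal N}
\newcommand{\Op}{\mathcal O}
\newcommand{\Bx}{\mathcal B}
\newcommand{\e}{\mathbf e}
\newcommand{\heading}[1]{\medskip\noindent\textbf{\textit{#1}}\ }

\title{A characterization of the sets of nonexpansive hyperplanes\\
of minimal $\Z^d$-subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge2$, the sets of nonexpansive hyperplanes of infinite minimal
$\Z^d$-subshifts are exactly the non-empty closed sets of hyperplanes of
$\R^d$. The construction relies on counters whose periods are Fermat numbers.
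\end{abstract}

\section{Introduction}

A subspace of $\R^d$ is expansive for a $\Z^d$-subshift $X$ when the symbols
lying within a bounded distance of it suffice to identify a configuration.
M.~Boyle and D.~Lind~\cite{BL} introduced this notion and showed that it
governs the directional dynamics. Quantities such as directional entropy
behave regularly as long as the subspace stays expansive, and can change
abruptly otherwise. They proved that a proper subspace is nonexpansive exactly
when it lies in a nonexpansive hyperplane. They also proved that the set
$\NE(X)$ of these hyperplanes is closed, and non-empty when $X$ is infinite.
The realization problem asks which closed sets occur.

For $d=2$, Boyle and Lind realized every non-empty closed set of directions
except a single irrational direction. This last case was settled by
M.~Hochman~\cite{Ho}. C.~Zinoviadis~\cite{Zi}, in work with P.~Guillon, then
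showed that subshifts of finite type realize exactly the effectively closed
sets. For $d\ge3$ the sets $\NE(X)$ are understood for algebraic
actions~\cite{ELMW}, but we know of no general realization theorem.

The problem also changes under dynamical restrictions. The general
constructions in the plane collect their directions from separate subsystems.
Hochman~\cite{Ho} asked whether every non-empty closed set of directions can be
obtained from an indecomposable action, meaning one that is transitive or
carries an ergodic measure of full support. Passing to a minimal subsystem does
not answer this, since directions may be lost. For minimal subshifts, $\NE(X)$
has been computed in particular families, such as constant-shape
substitutions~\cite{Ca} and the minimal Jeandel--Rao subshift~\cite{LMM}. To
our knowledge Hochman's question has remained open.

We answer it, and solve the realization problem in every dimension:

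\begin{theorem}\label{thm.main}
Let $d\ge2$. A set $K$ of hyperplanes of $\R^d$ is the set of nonexpansive
hyperplanes of an infinite minimal $\Z^d$-subshift if and only if it is closed
and non-empty. The subshift can be chosen aperiodic and uniquely ergodic.
\end{theorem}

So minimality imposes no restriction on the expansive subspaces, of any
dimension. For $d\ge3$ the theorem appears to be new even without minimality.

Our tool for minimality comes from the work of S.~Gangloff and
M.~Sablik~\cite{GS} on entropy dimensions of minimal subshifts of finite type.
They replace the free bits of a dyadic hierarchy by counters whose periods are
distinct Fermat numbers. By Goldbach's theorem, one orbit then visits every
combination of values of the counters. Here the counters are laid along
hyperplanes. Their independence lets us move one counter and nothing else
without leaving a minimal subshift, and this is how we produce nonexpansive
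hyperplanes.

The other hyperplanes are made expansive by nested simulations. This method
goes back to P.~G\'acs~\cite{Ga}, and was applied to expansiveness in the plane
in~\cite{Ho,Zi}. We need a universal subshift that works in every dimension. We
build one using C.~Bennett's idea of running a computation and then undoing
it~\cite{Be}, together with the classical covering of $\R^m$ by shifted grids of
cubes. The proofs below are self-contained.

Section~\ref{sec.def} contains the definitions and Section~\ref{sec.univ} the
universal subshift. Section~\ref{sec.obs} recalls why the condition on $K$ is
necessary. The converse is outlined in Section~\ref{sec.real} and proved in
Sections~\ref{sec.details} and~\ref{sec.prop}.

\section{Definitions}\label{sec.def}

\subsection{Subshifts}

Let $\mathcal A$ be a finite set. The group $\Z^d$ acts on the compact space
$\mathcal A^{\Z^d}$ of \textbf{configurations} by $(\sigma^a y)_p=y_{p+a}$. A
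\textbf{subshift} is a non-empty closed invariant subset. It is
\textbf{minimal} when all its orbits are dense, and \textbf{uniquely ergodic}
when it has a single invariant probability measure. It is \textbf{aperiodic}
when $\sigma^ay\ne y$ for all its configurations $y$ and all $a\neq0$.

We write $\e^1,\dots,\e^d$ for the canonical basis and $|\cdot|$ for the
Euclidean norm. A subset of $\Z^d$ is \textbf{periodic} when it is invariant
under a subgroup of finite index. Such a set has a density.

\subsection{Nonexpansive hyperplanes}

Hyperplanes are linear hyperplanes of $\R^d$. With the angle as a distance,
they form a compact space on which $GL_d(\R)$ acts continuously.

\begin{definition}
A hyperplane $V$ is \textbf{expansive} for a subshift $X$ when there is $t>0$
such that any two configurations of $X$ that agree within distance $t$ of $V$
are equal. The set of the other hyperplanes is denoted $\NE(X)$.
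\end{definition}

\begin{lemma}[\cite{BL}]\label{lem.half}
For a unit vector $v$, the following are equivalent:
\begin{enumerate}
\item $v^\perp\in\NE(X)$;
\item two distinct configurations of $X$ agree on a half-space bounded by a
translate of $v^\perp$;
\item after possibly replacing $v$ by $-v$, two configurations of $X$ differ at
$0$ and agree on $\{p: v\cdot p<-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by translating the pair. Assume
(1). Given $t$, take $y\ne y'$ that agree within distance $t$ of $v^\perp$.
Among the positions where they differ, choose $a$ such that $|v\cdot a|$ exceeds
its infimum by less than $1$. If $v\cdot a>0$, then $\sigma^ay$ and
$\sigma^ay'$ differ at $0$ and agree on $\{p:-t<v\cdot p<-1\}$. Otherwise the
same holds for $-v$. Compactness gives (3) as $t\to\infty$.
\end{proof}

We use the following consequences of (2) without further comment. We have
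$\NE(X\times Y)\subset\NE(X)\cup\NE(Y)$, and $\NE(X')\subset\NE(X)$ when
$X'\subset X$. A finite subshift has no nonexpansive hyperplane. Finally, let
$\ell\ne0$ be an integer linear form, and suppose that $y_p$ depends only on
$\ell(p)$ for every $y\in X$. Then $\NE(X)\subset\{\ker\ell\}$.

\subsection{Encodings}

Let $\D=\Z[1/2]$. The group $GL_d(\D)$ consists of the matrices with entries in
$\D$ and determinant $\pm2^k$, $k\in\Z$.

\begin{definition}
An \textbf{encoding} of a subshift $Z$, with matrix $L\in GL_d(\D)$, is an
injective continuous map $\psi:Z\to\mathcal A^{\Z^d}$ for which there is a
power of two $Q\geq 1$, with $QL$ integral, such that:
\begin{itemize}
\item[\textup{(E1)}] $\psi(\sigma^{Qn}\zeta)=\sigma^{QLn}\psi(\zeta)$ for all
$n\in\Z^d$ and $\zeta\in Z$;
\item[\textup{(E2)}] $\sigma^a\psi(Z)\cap\psi(Z)=\emptyset$ for all
$a\in\Z^d\setminus QL\Z^d$.
\end{itemize}
A \textbf{hole} of $\psi$ is a position $p$ such that $\psi(\zeta)_p$ is not
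the same for all $\zeta\in Z$.
\end{definition}

The holes form a periodic set, and $\sigma^a\circ\psi$ is again an encoding.
For a subshift $Z'\subset Z$ we put $\psi[Z']=\bigcup_a\sigma^a\psi(Z')$. This
is a finite union by (E1), hence a subshift.

The simplest example is the \textbf{dilation} by an integer matrix
$D\in GL_d(\D)$. It writes $\zeta_n$ at position $Dn$, and a new blank symbol
outside $D\Z^d$. It is an encoding with matrix $D$ and $Q=1$.

\begin{lemma}\label{lem.enc}
Let $\psi$ be an encoding of $Z$ with matrix $L$, and $Z'\subset Z$ a subshift.
\begin{enumerate}
\item There is $r$ such that $\psi(\zeta)_p$ depends only on the symbols of
$\zeta$ within distance $r$ of $L^{-1}p$, and $\zeta_n$ depends only on the
symbols of $\psi(\zeta)$ within distance $r$ of $Ln$.
\item $\NE(\psi[Z'])\subset L\,\NE(Z')$.
\item If $a$ is a period of a configuration of $\psi[Z']$, then $L^{-1}a$
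belongs to $\Z^d$ and is a period of a configuration of $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E1), it is enough to prove (1) for finitely many $p$ and $n$. It then
follows from the uniform continuity of $\psi$ and of its inverse.

The sets $\sigma^a\psi(Z)$, for $a$ modulo $QL\Z^d$, are compact and pairwise
disjoint, and translations permute them. So the pattern on any large enough
ball tells which of them contains a given configuration. Suppose that two
distinct configurations of $\psi[Z']$ agree on a half-space parallel to $V$.
They can then be written $\sigma^a\psi(\zeta)$ and $\sigma^a\psi(\zeta')$ with
the same $a$, and with $\zeta\ne\zeta'$ in $Z'$. By (1), $\zeta$ and $\zeta'$
agree on a half-space parallel to $L^{-1}V$. This proves (2).

If $a$ is a period of $\sigma^b\psi(\zeta)$, then $a\in QL\Z^d$ by (E2). By
(E1) and injectivity, $L^{-1}a$ is a period of $\zeta$.
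\end{proof}

\section{A universal subshift}\label{sec.univ}

Put $m=d-1$. Positions are written $(x,z)\in\Z^m\times\Z$, and vectors
$v=(v',v_d)\in\R^m\times\R$. The \textbf{column} $x$ is the set
$\{x\}\times\Z$. We fix the following constants, which depend only on $d$:
\[q=2^m,\qquad \rho=8q^4,\qquad \kappa=8\rho,\qquad
\Delta=\{-q,\dots,q\}^m.\]
We also fix two sets of hyperplanes:
\begin{align*}
\Op&=\{v^\perp:\ \kappa|v'|<|v_d|\},\\
\Bx&=\{v^\perp:\ \max_{i\le m}|v_i|\le|v_d|\}\ \cup\
\{\ker x_i:\ i\le m\}\ \cup\ \{\ker(x_i\pm x_k):\ i<k\le m\}.
\end{align*}
The set $\Op$ is open and $\Bx$ is compact. With $V_0=\{z=0\}$, we have
$V_0\in\Op\subset\Bx$. This section proves the following statement.

\begin{proposition}\label{prop.univ}
There is a $\Z^d$-subshift $U$ with $\NE(U)\subset\Bx$ and the following
property. For every subshift $Z$ with $\NE(Z)\subset\Op$ and every
$\varepsilon>0$, there is an encoding $\psi:Z\to U$ whose holes have density
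less than $\varepsilon$ and whose matrix is $P\,\mathrm{Id}$, where
$P>1/\varepsilon$ is a power of two.
\end{proposition}

\subsection{Columns of blocks}

Given $N\ge1$, the \textbf{block} $(c,t)\in\Z^m\times\Z$ is the set of integer
points of
\[\bigl(\kappa Nc+[0,\kappa N)^m\bigr)\times\bigl(Nt+[0,N)\bigr).\]
The point of the next lemma is that $\rho$ does not depend on $Z$.

\begin{lemma}\label{lem.blocks}
Assume that $\NE(Z)\subset\Op$, and let $N$ be large enough. If
$\zeta,\zeta'\in Z$ agree on the blocks $(0,t)$ for $|t|\le\rho$, then they
agree on the blocks $(\delta,0)$ for $\delta\in\Delta$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for arbitrarily large $N$. Put
$\gamma=2mq$. For $p=(x,z)$, define
\[\bar x=\frac{x}{\kappa N}-\Bigl(\frac12,\dots,\frac12\Bigr),\qquad
\bar z=\frac zN,\qquad f(p)=|\bar x|^2+\frac{\bar z^2}{4\gamma^2}.\]
On the blocks $(\delta,0)$ we have $f\le m(q+\frac12)^2+1\le\gamma^2$.

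Let $p$ minimize $f$ among the positions where $\zeta$ and $\zeta'$ differ.
Then $|\bar x|\le\gamma$ and $|\bar z|\le2\gamma^2\le\rho$. Since $p$ is in no
block $(0,t)$ with $|t|\le\rho$, we get $|\bar x|\ge\frac12$. The gradient of
$f$ at $p$ is $2v/N$, where $v=(\bar x/\kappa,\ \bar z/4\gamma^2)$. This vector
satisfies
\[|v_d|\le\tfrac12\le\kappa|v'|\le\gamma .\]
Moreover $f(p+n)-f(p)=2\,v\cdot n/N+O(|n|^2/N^2)$, and $\sigma^p\zeta$ and
$\sigma^p\zeta'$ agree at every $n$ for which this quantity is negative.

Let $N\to\infty$ along a subsequence on which $v$, $\sigma^p\zeta$ and
$\sigma^p\zeta'$ converge. The limit configurations differ at $0$ and agree on
$\{n:v\cdot n<0\}$, where $v$ still satisfies the displayed inequalities. Hence
$v^\perp\in\NE(Z)\setminus\Op$, a contradiction.
\end{proof}

\subsection{Machines}

A \textbf{machine} has a fixed finite set $\mathcal T$ of binary tapes indexed
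by $\Z$. These are a seed tape, a work tape, two auxiliary tapes, and one output
tape for each $\delta\in\Delta$. A \textbf{state} is a map
$\Z\to\{0,1\}^{\mathcal T}$. A \textbf{mask} is a map $h:\Z\to\{0,1\}$, and the
positions where $h=1$ are the \textbf{heads}. There are two kinds of
\textbf{instructions}:
\begin{itemize}
\item shift one of the tapes by one position, up or down;
\item apply a given permutation of $\{0,1\}^{\mathcal T}$ at every head.
\end{itemize}
The set $\mathcal I$ of instructions is finite, contains the identity, and is
closed under inversion. After one instruction, the symbol at $z$ depends only on
$h(z)$ and on the previous symbols at $z-1$, $z$ and $z+1$.

Let $Z$ and $N$ be as in Lemma~\ref{lem.blocks}, with $N$ a power of two. Code
the patterns on a block injectively by binary words of some length $b$. Let
$S\ge b$, $\zeta\in Z$ and $c\in\Z^m$. We denote by $A_c(\zeta)$ the binary
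sequence which carries the word of the block $(c,t)$ of $\zeta$ on the positions
$St,\dots,St+b-1$, for every $t$, and is zero elsewhere. The \textbf{initial
state} $I_c(\zeta)$ has $A_c(\zeta)$ on its seed tape and zero on the other
tapes.

\begin{lemma}\label{lem.prog}
There is $C\ge b$, depending only on $Z$ and $N$, such that for every $S\ge C$
there is a list of at most $3\rho S+C$ instructions with the following
properties. When it is run from any $I_c(\zeta)$ with heads on $S\Z$:
\begin{enumerate}
\item at the end, the output tape $\delta$ carries $A_{c+\delta}(\zeta)$, for
every $\delta\in\Delta$;
\item after any number of steps, the state is zero outside a set of at most $C$
residue classes modulo $S$, and this set depends only on the number of steps.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.blocks}, the words of the blocks $(c+\delta,t)$,
$\delta\in\Delta$, are a function of the words of the blocks $(c,t+s)$,
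$|s|\le\rho$. This function does not depend on $c$, $t$ or $S$. Fix a circuit of
NAND gates that computes it. We describe the work of the head at $St$. All the
heads do the same, and the constants in $O(1)$ are independent of $S$.
\begin{enumerate}
\item \textbf{Reading.} Shift the seed tape $\rho S$ times, so that the head
sees the first bit of the block $(c,t-\rho)$. Then shift it $2\rho S+b-1$ times
in the other direction. Whenever one of the $(2\rho+1)b$ input bits is under the
head, add it modulo $2$ to a fresh cell of the work tape. This takes
$3\rho S+O(1)$ instructions.
\item \textbf{Computing.} To evaluate a gate, bring its two inputs in turn under
the head and add them to the two auxiliary tapes. Add the NAND of the auxiliary
bits to a fresh cell of the work tape. Then clear the auxiliary bits by adding
the inputs again. The whole circuit takes $O(1)$ instructions.
\item \textbf{Writing.} Copy the results onto the output tapes, and shift these
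tapes so that each word begins at the head. This takes $O(1)$ instructions.
\end{enumerate}
Apart from the seed tape, each head touches $O(1)$ consecutive cells of each
tape, so the heads do not interfere when $S$ is large. The seed tape is only
shifted. The shifts performed do not depend on the data, which gives (2).
\end{proof}

\subsection{The layers of $U$}

The subshift $U$ has a control layer and a machine layer. Its symbols and rules
depend only on $d$. Together with them we describe the configuration
$\psi(\zeta)$ that encodes $\zeta\in Z$.

Let $S\ge\max(C,N)$ be a power of two, and put $R=\kappa S$ and $T=qR$. Let
$\iota_1,\iota_2,\dots$ be the list of Lemma~\ref{lem.prog}, preceded by one
identity and followed by infinitely many. Taking $S>C$, we have
\[\iota_1=\mathrm{id},\qquad \iota_n=\mathrm{id}\ \text{ for } n>R/2=4\rho S.\]
For $0\le j<q$ and $t\in\Z$, define
\[\lambda_j(t)=\mathrm{dist}(t,\ jR+T\Z),\qquad
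c_j(t)=\lfloor t/R\rfloor-\bigl((\lfloor t/R\rfloor-j)\bmod q\bigr),\]
where the remainder is taken in $\{0,\dots,q-1\}$. For $x\in\Z^m$, put
\[l_j(x)=\min_{i\le m}\lambda_j(x_i),\qquad
c_j(x)=(c_j(x_1),\dots,c_j(x_m)).\]
Thus $c_j$ is constant on the cubes of a grid of side $T$, and $l_j(x)$ is the
distance from $x$ to the walls of this grid. Since $T$ is even,
$\lambda_j(t+1)=\lambda_j(t)\pm1$. We put
$\theta_j(t)=\iota_{\lambda_j(t+1)}$ when the sign is $+$, and
$\theta_j(t)=\iota_{\lambda_j(t)}^{-1}$ when it is $-$.

\subsubsection{Control layer}

\heading{Symbols:} This layer consists of the following tracks. We define each
one by its value in $\psi(\zeta)$. In each case the value lies in a finite set
that depends only on $d$, which is the alphabet of the track.
\begin{itemize}
\item The \textbf{height track} carries the mask, equal to $1$ exactly when
$S\mid z$. It also carries a phase bit, equal to $1$ exactly when $2T\mid z$.
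\item For $i\le m$, the $i$th \textbf{coordinate track} carries a phase bit,
equal to $1$ exactly when $2T\mid x_i$, and the residue of
$\lfloor x_i/R\rfloor$ modulo $q$. For each $j$, it also carries the instruction
$\theta_j(x_i)$ and a bit telling whether $\lambda_j(x_i)\ge R/2$.
\item For $i<k\le m$ there are two \textbf{diagonal tracks}. The first carries,
for each $j$, the sign in $\{-1,0,1\}$ of $\sin(\pi(x_i+x_k-2jR)/T)$. The second
carries the sign of $\sin(\pi(x_i-x_k)/T)$.
\end{itemize}

\heading{Local rules:} In a configuration of $U$, these tracks depend only on
$z$, on $x_i$, on $x_i+x_k$ and on $x_i-x_k$ respectively. Nothing else is
imposed.

\heading{Global behavior:} The control layer of $\psi(\zeta)$ does not depend on
$\zeta$. Its group of periods is exactly $2T\Z^d$, because of the phase bits.

\subsubsection{Machine layer}

\heading{Symbols:} The elements of $(\{0,1\}^{\mathcal T})^q$. Each column thus
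carries the states of $q$ machines, numbered from $0$ to $q-1$.

\heading{Local rules:} Let $x'=x\pm\e^i$ with $i\le m$, and let $0\le j<q$. The
state of machine $j$ in column $x'$ is obtained from the states in column $x$ by
one of the following operations:
\begin{itemize}
\item[(A)] apply an instruction to the state of machine $j$, using the mask of
the height track;
\item[(B)] take an output tape of one of the machines as seed tape, and set the
other tapes to zero.
\end{itemize}
The operation is selected by a fixed function $\Theta$. Its arguments are $j$,
$i$, the sign, and the symbols of the coordinate and diagonal tracks in columns
$x$ and $x'$. It is defined in the proof of Lemma~\ref{lem.rule}.

\heading{Global behavior:} In $\psi(\zeta)$, the state of machine $j$ in column
$x$ is
\begin{equation}\label{eq.state}
\iota_{l_j(x)}\cdots\iota_2\,\iota_1\ I_{c_j(x)}(\zeta).
\end{equation}
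So the program advances as $x$ moves into a cube, and is undone as $x$ moves
towards its walls.

\begin{lemma}\label{lem.rule}
There is a function $\Theta$, depending only on $d$, such that $\psi(\zeta)$
obeys the local rules for all $Z$, $N$, $S$ and $\zeta$ as above.
\end{lemma}

\begin{proof}
Fix $j$ and $x'=x\pm\e^i$.
\begin{enumerate}
\item \textbf{What the control layer tells.} The following data can be read
from the arguments of $\Theta$, by a procedure that depends only on $d$.
\begin{itemize}
\item \emph{The indices that attain the minimum in $l_j(x)$, and those that
attain it in $l_j(x')$.} Indeed, $\lambda_j(t)$ is a strictly decreasing
function of $\cos(2\pi(t-jR)/T)$, and for all $s,t$,
\[\cos\frac{2\pi(s-jR)}T-\cos\frac{2\pi(t-jR)}T
=-2\sin\frac{\pi(s+t-2jR)}T\,\sin\frac{\pi(s-t)}T.\]
\item \emph{The vectors $\delta_k=c_j(x')-c_k(x)$, for $0\le k<q$.} Indeed,
$\lfloor x'_i/R\rfloor-\lfloor x_i/R\rfloor$ is $0$ if the two residues modulo
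$q$ agree. Otherwise it is $x'_i-x_i$. The formula defining $c_j$ then gives
$\delta_k$ in terms of the residues, and shows that $\delta_k\in\Delta$.
\item \emph{The indices $k$ such that $l_k(x)\ge R/2$.} There is at least one.
Each of the $m$ coordinates of $x$ is at distance less than $R/2$ from at most
one of the sets $kR+T\Z$, and $q>m$.
\end{itemize}

\item \textbf{Inside a cube.} Assume that $\delta_j=0$. Suppose first that $i$
attains the minimum at both $x$ and $x'$. By~\eqref{eq.state}, the new state is
obtained by applying $\theta_j(x_i)$ if $x'=x+\e^i$, and $\theta_j(x'_i)^{-1}$
if $x'=x-\e^i$. We let $\Theta$ select this instruction.

Otherwise $m\ge2$, and one of $\lambda_j(x_i)$ and $\lambda_j(x_i')$ exceeds
$\min_{k\neq i}\lambda_j(x_k)$. The other one is then at least this minimum, so
$l_j(x')=l_j(x)$. We let $\Theta$ select the identity.

\item \textbf{Across a wall.} Assume that $\delta_j\ne0$. Then $x_i'$ is
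congruent to $jR$ or $jR-1$ modulo $T$, so $l_j(x')\le1$. As
$\iota_1=\mathrm{id}$, the state of machine $j$ in column $x'$ is
$I_{c_j(x')}(\zeta)$. Let $k$ be the least index with $l_k(x)\ge R/2$. In column
$x$, machine $k$ has finished its program, so its output tape $\delta_k$ carries
$A_{c_j(x')}(\zeta)$. We let $\Theta$ select operation (B) with this tape.
\end{enumerate}
On arguments for which this procedure is undefined, $\Theta$ selects the
identity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.univ}}

\begin{proof}
\begin{enumerate}
\item \textbf{Nonexpansive hyperplanes of $U$.} Let $v^\perp\notin\Bx$, and let
$y,y'\in U$ agree on a half-space $\{p:v\cdot p\le s\}$. Each control track is a
function of a linear form whose kernel is in $\Bx$. So the control layers of $y$
and $y'$ are equal.

There is $i\le m$ with $|v_i|>|v_d|$. Suppose that the machine layers differ at
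$(x',z)$, and let $x=x'-\mathrm{sign}(v_i)\e^i$. The same operations lead from
column $x$ to column $x'$ in $y$ and in $y'$. Hence the machine layers differ at
one of $(x,z-1)$, $(x,z)$ and $(x,z+1)$. The product with $v$ has decreased by at
least $|v_i|-|v_d|$. Repeating this, we find a difference inside the half-space,
which is impossible. So $y=y'$, and $\NE(U)\subset\Bx$.

\item \textbf{The map $\psi$ is an encoding.} It is continuous, and it takes
values in $U$ by Lemma~\ref{lem.rule}. Let $c\in\Z^m$ and $x=Rc$, and choose $k$
with $l_k(x)\ge R/2$. In column $x$, the output tape $c-c_k(x)$ of machine $k$
carries $A_c(\zeta)$. Hence $\psi$ is injective.

Put $Q=2q\kappa N$ and $P=S/N$, so that $QP=2T$. Shifting $\zeta$ by $Qn$ shifts
the block indices by $(2qn',2q\kappa n_d)$. This shifts $\psi(\zeta)$ by $2Tn$,
which is (E1). Property (E2) holds because the control layer has no period
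outside $2T\Z^d$.

\item \textbf{Holes.} By Lemma~\ref{lem.prog}, the holes of each column lie in
at most $qC$ residue classes modulo $S$. It remains to take $S$ large.\qedhere
\end{enumerate}
\end{proof}

\section{Obstruction}\label{sec.obs}

The necessity of the condition in Theorem~\ref{thm.main} is due to Boyle and
Lind. We include the short proof for subshifts.

\begin{proposition}[\cite{BL}]\label{prop.obs}
For every subshift $X$ the set $\NE(X)$ is closed. It is non-empty when $X$ is
infinite.
\end{proposition}

\begin{proof}
Condition (3) of Lemma~\ref{lem.half} passes to the limit by compactness, so
$\NE(X)$ is closed. If $X$ is infinite, then for each $n$ two distinct
configurations agree on the ball of radius $n$ around $0$. Let $a_n$ be a
position of least norm where they differ, and shift both by $a_n$. Along a
subsequence, $a_n/|a_n|$ tends to some $v$ and the shifted pairs converge. The
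limit pair differs at $0$ and agrees on $\{p:v\cdot p<0\}$.
\end{proof}

\section{Realization}\label{sec.real}

The rest of the text proves the converse.

\begin{theorem}\label{thm.real}
For every non-empty closed set $K$ of hyperplanes of $\R^d$, there is a minimal,
uniquely ergodic and aperiodic $\Z^d$-subshift $X_K$ with $\NE(X_K)=K$.
\end{theorem}

\subsection{Principles of the construction}

To obtain a single direction in the plane, Hochman nests infinitely many
simulations. Each one confines the nonexpansive directions to a smaller
interval. We proceed in the same way with $U$. A linear change of coordinates
squeezes $\Bx$ into a small neighborhood of any given hyperplane. A copy of $U$
squeezed in this way can be encoded in a less squeezed one.

\subsection{Obstacles and their solutions}

\begin{enumerate}
\item \textbf{The set $K$ may be infinite, while the alphabet is finite.} We
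cover $K$ by finitely many small pieces, cover these by smaller ones, and so on.
Each node of the resulting tree carries a copy of $U$, which encodes the product
of the copies carried by its children.

\item \textbf{Minimality forbids unconstrained symbols.} We make the holes
sparser at each level. Every position is then filled periodically after finitely
many levels.

\item \textbf{Filling the holes may destroy nonexpansive hyperplanes.} For each
$V\in K$ we need two configurations that differ only along hyperplanes close to
$V$. Free bits on these hyperplanes would give such pairs, but would break
minimality. Following~\cite{GS}, we use instead one counter at each node, whose
period is a Fermat number. All other periods in the construction are powers of
two. The counters are therefore independent of the structure and of each other.
\end{enumerate}

\section{Details of the construction of the subshifts $X_K$}\label{sec.details}

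\subsection{The tree}

\begin{lemma}\label{lem.squeeze}
For every hyperplane $V$ and every neighborhood $\mathcal W$ of $V$, there is
$M\in SL_d(\D)$ such that $V\in M\Op$ and $M\Bx\subset\mathcal W$.
\end{lemma}

\begin{proof}
The vector $w=(1,2,\dots,m,m^2+1)$ lies in no hyperplane of $\Bx$. So each of
these hyperplanes can be written $\{p+g(p)w:p\in V_0\}$, with $g$ a linear form
on $V_0$. The forms $g$ are bounded, since $\Bx$ is compact.

For $t>0$, let $M_t$ fix $V_0$ pointwise and multiply $w$ by $t$. It replaces
$g$ by $tg$, so $M_t\Bx$ shrinks to $V_0$ as $t\to0$. Take $t$ small, compose
$M_t$ with a rotation that sends $V_0$ to $V$, and rescale. This gives a
solution $M$ in $SL_d(\R)$.

The two conditions on $M$ are open. The group $SL_d(\D)$ is dense in $SL_d(\R)$,
because the latter is generated by elementary matrices.
\end{proof}

We build a rooted tree in which each node has a finite, non-zero number of
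children. The depth of a node $\nu$ is denoted $|\nu|$. Each node has a
non-empty compact set $K_\nu\subset K$ and a matrix $M_\nu\in SL_d(\D)$. At the
root these are $K$ and $\mathrm{Id}$. We require, for each node $\nu$ and each
child $\mu$ of $\nu$:
\begin{itemize}
\item[(T1)] $K_\nu$ is the union of the sets attached to the children of $\nu$;
\item[(T2)] $K_\mu\subset M_\mu\Op$, and $M_\mu\Bx$ has diameter at most
$2^{-|\mu|}$;
\item[(T3)] $M_\mu\Bx\subset M_\nu\Op$, unless $\nu$ is the root.
\end{itemize}
The children of $\nu$ are obtained as follows. For each $V\in K_\nu$, apply
Lemma~\ref{lem.squeeze} to a neighborhood of $V$ of diameter at most
$2^{-|\nu|-1}$. If $\nu$ is not the root, take this neighborhood inside the open
set $M_\nu\Op$. This gives a matrix $M$. Choose a compact neighborhood of $V$
inside $M\Op$. Finitely many of these compact neighborhoods cover $K_\nu$, and
their intersections with $K_\nu$ are the sets $K_\mu$.

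For a child $\mu$ of $\nu$, choose $k$ such that $D_\mu=2^kM_\nu^{-1}M_\mu$ is
integral. Let $\varphi_\mu$ be the dilation of $U$ by $D_\mu$. Let $H$ be the
subshift of all binary configurations that depend only on $z$. For each node
$\nu$ other than the root, put
\[Z_\nu=H\times\prod_{\mu\text{ child of }\nu}\varphi_\mu[U].\]
By Lemma~\ref{lem.enc} and (T3),
\[\NE(Z_\nu)\subset\{V_0\}\cup\bigcup_\mu D_\mu\Bx\subset\Op .\]
So Proposition~\ref{prop.univ} applies to $Z_\nu$.

\subsection{Nested encodings}

We choose encodings $\psi_\nu:Z_\nu\to U$, with matrices $P_\nu\,\mathrm{Id}$,
by induction on the depth. Let $n\ge1$, and suppose that they are chosen for
$1\le|\nu|<n$.

Take a family $\eta=(\eta_\nu)_{1\le|\nu|<n}$ of configurations of $H$, and a
family $y=(y_\nu)_{|\nu|=n}$ of configurations of $U$. Going up the tree, define
\[y_\nu=\psi_\nu\Bigl(\eta_\nu,\bigl(\varphi_\mu(y_\mu)\bigr)_{\mu\text{ child
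of }\nu}\Bigr)\quad\text{for }1\le|\nu|<n,\qquad
E_n(\eta,y)=\bigl(\varphi_\mu(y_\mu)\bigr)_{|\mu|=1}.\]
The alphabet of $E_n(\eta,y)$ does not depend on $n$. Put $L_\mu=D_\mu$ when
$|\mu|=1$, and $L_\mu=P_\nu L_\nu D_\mu$ when $\mu$ is a child of a node $\nu$
other than the root. Then $L_\mu\in GL_d(\D)$ is a scalar multiple of $M_\mu$.
Composing the properties of the encodings, we obtain:
\begin{itemize}
\item[(P1)] $E_n$ is continuous and injective.
\item[(P2)] There is $k_n$ such that, for $a\in2^{k_n}\Z^d$, the configuration
$\sigma^aE_n(\eta,y)$ is obtained by shifting each $y_\nu$ by $L_\nu^{-1}a$ and
each $\eta_\nu$ by $(P_\nu L_\nu)^{-1}a$. These vectors are integral.
\item[(P3)] There is $r_n$ such that $E_n(\eta,y)_p$ depends only on the symbols
of the $y_\nu$ within distance $r_n$ of $L_\nu^{-1}p$, and on those of the
$\eta_\nu$ within distance $r_n$ of $(P_\nu L_\nu)^{-1}p$.
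\end{itemize}

We now choose the $\psi_\nu$ with $|\nu|=n$. Let $G_n$ be the set of positions
$p$ such that, for one of these nodes, $L_\nu^{-1}p$ is within distance $r_n$ of
a hole of $\psi_\nu$. This set is periodic. We require:
\begin{itemize}
\item[(C1)] $G_n$ has density at most $1/n$ and does not meet $[-n,n]^d$;
\item[(C2)] for $|\nu|=n$, the non-zero vectors of $P_\nu L_\nu\Z^d$ have norm
at least $n$.
\end{itemize}
Both are obtained from Proposition~\ref{prop.univ} with $\varepsilon$ small.
Indeed, the density of $G_n$ is at most $\varepsilon$ times a constant
determined by the previous steps. Moreover, when $\varepsilon$ is small, some
translate of a prescribed ball contains no hole of $\psi_\nu$. After composing
$\psi_\nu$ with a shift, this ball is centered at the origin.

\subsection{The counters}

Let $|\nu|=n\ge1$. Denote by $\ell_\nu(p)$ the last coordinate of
$(P_\nu L_\nu)^{-1}p$. This is a linear form with kernel $M_\nu V_0$. We attach
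to $\nu$ a Fermat number $F_\nu$, that is, a number of the form $2^{2^k}+1$. We
take distinct numbers for distinct nodes, large enough that
\begin{equation}\label{eq.fermat}
F_\nu\ \ge\ 2r_{n+1}+1+n\,\|\ell_\nu\|.
\end{equation}
This is not circular. The map $E_{n+1}$ is defined for arbitrary
$\eta_\nu\in H$, so $r_{n+1}$ does not depend on the Fermat numbers.

The \textbf{counter} of $\nu$ with value $t\in\Z/F_\nu\Z$ is the configuration
of $H$ which equals $1$ exactly where $z\equiv t \pmod{F_\nu}$. These $F_\nu$
configurations form a finite subshift $H_\nu$. For
$\omega\in\prod_{|\nu|\ge1}\Z/F_\nu\Z$, let $\eta^\omega$ be the family of
counters with values $\omega_\nu$. Define
\[X_n(\omega)=\{E_n(\eta^\omega,y):\ y_\nu\in U\text{ for }|\nu|=n\}.\]
These sets are compact and non-empty, and $X_{n+1}(\omega)\subset X_n(\omega)$.
By (P3),
\begin{equation}\label{eq.agree}
\text{all the configurations of }X_{n+1}(\omega)\text{ agree outside }G_n .
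\end{equation}
By (C1), the intersection $\bigcap_nX_n(\omega)$ therefore consists of a single
configuration $\xi^\omega$. We define $X_K$ as the closure of the orbit of
$\xi^0$.

\section{Properties of the subshifts $X_K$}\label{sec.prop}

\subsection{Minimality and unique ergodicity}

\begin{lemma}[Goldbach]\label{lem.gold}
The Fermat numbers are odd and pairwise coprime.
\end{lemma}

\begin{proof}
By induction, $2^{2^k}-1=\prod_{j<k}(2^{2^j}+1)$. So a common divisor of two
distinct Fermat numbers divides $2$, and it is odd.
\end{proof}

\begin{proposition}\label{prop.min}
The subshift $X_K$ is minimal and uniquely ergodic. It contains $\xi^\omega$ for
every $\omega$.
\end{proposition}

\begin{proof}
\begin{enumerate}
\item \textbf{Action of the shift on the counters.} Let $a\in2^{k_n}\Z^d$. By
(P2), we have $\sigma^aX_n(0)=X_n(\omega)$ whenever
\begin{equation}\label{eq.crt}
\omega_\nu\equiv-\ell_\nu(a)\pmod{F_\nu}\qquad\text{for }1\le|\nu|<n .
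\end{equation}
In particular, $X_n(0)$ is invariant under a subgroup $\Gamma_n$ of finite index
in $\Z^d$.

\item \textbf{Minimality.} By~\eqref{eq.agree}, $\xi^0_{p+a}=\xi^0_p$ for all
$p\notin G_n$ and $a\in\Gamma_{n+1}$. By (C1), the pattern of $\xi^0$ on
$[-n,n]^d$ thus repeats along $\Gamma_{n+1}$. Every pattern of $\xi^0$ therefore
appears with bounded gaps, and $X_K$ is minimal.

\item \textbf{Unique ergodicity.} Consider a pattern whose support has $s$
elements. Outside a periodic set of density at most $s/n$, the set of its
occurrences in $\xi^0$ coincides with a periodic set. So its frequencies in any
two large enough cubes differ by at most $3s/n$. As $n$ is arbitrary, these
frequencies converge uniformly in the position of the cube. Every invariant
probability measure on $X_K$ gives their limit to the pattern.

\item \textbf{All the values of the counters are reached.} Fix $\omega$ and $n$.
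The matrix $P_\nu L_\nu$ is in $GL_d(\D)$, and $2$ is invertible modulo $F_\nu$.
So $\ell_\nu$ induces a surjection $(\Z/F_\nu\Z)^d\to\Z/F_\nu\Z$. By
Lemma~\ref{lem.gold} and the Chinese remainder theorem, a vector of
$2^{k_n}\Z^d$ can be given arbitrary residues modulo the $F_\nu$ with
$1\le|\nu|<n$. Hence~\eqref{eq.crt} has a solution $a$, and
$\sigma^a\xi^0\in X_n(\omega)$. For $n\ge2$, this configuration agrees with
$\xi^\omega$ on $[-n+1,n-1]^d$. So $\xi^\omega\in X_K$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Expansive hyperplanes}

\begin{proposition}\label{prop.upper}
The subshift $X_K$ is aperiodic, and $\NE(X_K)\subset K$.
\end{proposition}

\begin{proof}
Fix $n\ge2$. Define subshifts $U_\nu\subset U$ by $U_\nu=U$ for $|\nu|=n$, and
\[U_\nu=\psi_\nu\Bigl[H_\nu\times\prod_{\mu\text{ child of }\nu}
\varphi_\mu[U_\mu]\Bigr]\qquad\text{for }1\le|\nu|<n.\]
The subshift $Y_n=\prod_{|\mu|=1}\varphi_\mu[U_\mu]$ contains $X_n(0)$, hence it
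contains $X_K$.

The subshift $H_\nu$ is finite and the matrix of $\psi_\nu$ is scalar. So
Lemma~\ref{lem.enc} gives $\NE(U_\nu)\subset\bigcup_\mu D_\mu\NE(U_\mu)$, that
is,
\[M_\nu\,\NE(U_\nu)\subset\bigcup_{\mu\text{ child of }\nu}M_\mu\,\NE(U_\mu).\]
Likewise $\NE(Y_n)\subset\bigcup_{|\mu|=1}M_\mu\NE(U_\mu)$. Going down the tree,
we get
\[\NE(X_K)\subset\NE(Y_n)\subset\bigcup_{|\nu|=n}M_\nu\Bx .\]
By (T2), each set $M_\nu\Bx$ in this union meets $K$ and has diameter at most
$2^{-n}$. Since $n$ is arbitrary and $K$ is closed, $\NE(X_K)\subset K$.

Now let $a$ be a period of a configuration of $X_K\subset Y_n$. Apply
Lemma~\ref{lem.enc}(3) repeatedly along a path from the root to a node $\nu$ of
depth $n-1$. This gives $(P_\nu L_\nu)^{-1}a\in\Z^d$. By (C2), either $a=0$ or
$|a|\ge n-1$. As $n$ is arbitrary, $a=0$.
\end{proof}

\subsection{Nonexpansive hyperplanes}

\begin{proposition}\label{prop.lower}
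We have $K\subset\NE(X_K)$.
\end{proposition}

\begin{proof}
Let $V\in K$ and $n\ge1$. By (T1), there is a node $\nu$ of depth $n$ with
$V\in K_\nu$. Let $u_n$ be the unit vector such that
$\ell_\nu(p)=\|\ell_\nu\|\,u_n\cdot p$. Both $V$ and $u_n^\perp=M_\nu V_0$ belong
to $M_\nu\Bx$, so their distance is at most $2^{-n}$.

\begin{enumerate}
\item \textbf{Moving one counter.} Let $\omega$ have value $1$ at $\nu$ and $0$
at every other node. By Proposition~\ref{prop.min}, both $\xi^0$ and
$\xi^\omega$ are in $X_K$. Write $\xi^0=E_{n+1}(\eta^0,y)$. We claim that
$\xi^\omega=E_{n+1}(\eta^\omega,y)$, with the same $y$.

Let $n'>n+1$, and write $\xi^0=E_{n'}(\eta^0,y')$. By (P1), the configurations
computed from $y'$ at depth $n+1$ are those of $y$. Their computation involves
only counters of depth at least $n+1$, which are the same in $\eta^0$ and
$\eta^\omega$. Hence
$E_{n+1}(\eta^\omega,y)=E_{n'}(\eta^\omega,y')\in X_{n'}(\omega)$. This holds for
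all $n'>n+1$, which proves the claim.

\item \textbf{Where the two configurations differ.} By (P1),
$\xi^0\ne\xi^\omega$. The two counters of $\nu$ differ only where $z$ is $0$ or
$1$ modulo $F_\nu$. By (P3), every position $p$ where $\xi^0$ and $\xi^\omega$
differ therefore satisfies
\[\ell_\nu(p)\in F_\nu\Z+[-r_{n+1},\ r_{n+1}+1].\]
By~\eqref{eq.fermat}, these intervals are separated by gaps of length at least
$n\|\ell_\nu\|$.

Choose one of the intervals that contains such a value $\ell_\nu(p)$. The set
$\ell_\nu(\Z^d)$ is discrete, so there is a position of difference $a$ whose
value is the least in this interval. Then $\sigma^a\xi^0$ and
$\sigma^a\xi^\omega$ differ at $0$ and agree on $\{p:-n<u_n\cdot p<0\}$.

\item \textbf{Passing to the limit.} Along a subsequence, $u_n$ tends to a unit
normal $u$ of $V$ and these pairs converge in $X_K\times X_K$. The limit pair
differs at $0$ and agrees on $\{p:u\cdot p<0\}$. By Lemma~\ref{lem.half},
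$V\in\NE(X_K)$.\qedhere
\end{enumerate}
\end{proof}

Propositions~\ref{prop.min}, \ref{prop.upper} and~\ref{prop.lower} prove
Theorem~\ref{thm.real}. An aperiodic subshift is infinite, so together with
Proposition~\ref{prop.obs} this proves Theorem~\ref{thm.main}.

\begin{remark}
Two refinements are not addressed here. The first is to distinguish the two
half-spaces bounded by a hyperplane, as in~\cite{DMP}. The second is to
determine which sets $K$ are realized by minimal subshifts of finite type. Only
countably many are, so the answer has to involve a further condition, as it does
without minimality in~\cite{Zi}.
\end{remark}

\end{document}
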